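\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Folk Theorem for Two Selfish Users With Limited and Private Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the operating points that two patient selfish users can sustain when each observes only a coarse and noisy private signal. The signals may be arbitrarily inaccurate and correlated in any way that has full support. There is no mediator and no communication channel, although the users share a public randomization device. We prove that every payoff in the interior of the feasible and individually rational set is a sequential equilibrium payoff. Apart from a generic nondegeneracy condition, we assume only that a user can statistically identify the other's action when he randomizes his own. The existing folk theorem for general private monitoring needs signal sets that grow with the action sets. Ours holds for generic one-bit signals, however many actions the users have, if the two numbers of actions differ by at most one. In spectrum sharing with a distress bit sent over unreliable feedback links, it holds for all channel gains and all payoff functions.
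\end{abstract}

\section{Introduction}
Secondary users (SUs) in a cognitive radio network share the spectrum for a long time, and each may profit from exceeding his assigned power. A sharing policy must therefore be deviation-proof: it must be an equilibrium of the repeated game among the SUs. Which policies have this property depends on what the SUs observe, and they usually observe very little.

Xiao and van der Schaar \cite{XvdS} studied SUs who observe one bit per slot, which indicates whether a noisy measurement of the interference temperature exceeded a limit. Under strong multi-user interference and further conditions on the payoffs, they showed that this bit sustains a part of the Pareto boundary. Their result stands against the folk theorem of \cite{FLM}, which needs more signals as the number of actions grows. It raises a general question. Is one bit per slot enough to sustain all feasible and individually rational payoffs, whatever the payoff functions are? For a public bit and public strategies, the answer is negative \cite{RMM}, although private strategies can help \cite{KO}.

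A second difficulty is that the analysis in \cite{XvdS} needs all the users to receive the same bit. If the feedback links make any errors, or if each SU senses the spectrum himself, then monitoring is \emph{private}. The users have no common history, and the self-generating sets of \cite{APS} are no longer available.

Private monitoring has a long literature. One line of work adds communication or a mediator \cite{Compte,KM,Rahman}. Without these, folk theorems were obtained for almost perfect signals \cite{Piccione,EV,HO}, and efficiency was obtained in prisoners' dilemmas with conditionally independent signals \cite{Matsushima} or with suitably correlated and sufficiently informative ones \cite{FGHS}. The most general result is due to Sugaya \cite{Sugaya}, who proved the two-player folk theorem for generic monitoring with sufficiently large signal sets. There, a user needs at least as many signals as his opponent has actions. This excludes one-bit monitoring as soon as there are three power levels.

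In this paper, we prove the two-player folk theorem for monitoring that is both limited and private. If $A_i$ is user $i$'s action set and $Y_j$ is the other user's signal set, our conditions hold generically whenever
\begin{equation}\label{eq:count}
|A_i|\le 1+|A_j|\,(|Y_j|-1),\qquad i=1,2.
\end{equation}
The payoff functions are arbitrary, and the threat point is the mixed minmax. The conditions are explicit, so they can also be checked in structured models such as that of \cite{XvdS}. Unlike \cite{Sugaya}, we use public randomization. Unlike \cite{XvdS}, we treat two users and obtain efficiency only in the patient limit. Table~\ref{tab:related} summarizes the comparison.

\begin{table}[h]
\caption{Comparison With Related Works.}\label{tab:related}\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & Monitoring & Number of signals & Payoff functions\\ \hline
\cite{FLM} & Public & Grows with the action sets & General\\ \hline
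\cite{XvdS} & Public & Two & Strong interference\\ \hline
\cite{HO} & Private, almost perfect & Grows with the action sets & General\\ \hline
\cite{Sugaya} & Private, noisy & Grows with the action sets & General\\ \hline
This paper & Private, noisy & Two suffice under \eqref{eq:count} & General\\ \hline
\end{tabular}
\end{table}

Several ingredients of the proof come from earlier work. Blocks in which each user controls the other's payoff, and reports that turn approximate into exact indifference, are from \cite{HO,Sugaya}. Ignoring a random observation in order to elicit a report appears in \cite{Sugaya}. Secret randomization as a monitoring device appears in \cite{KO,Rahman}, and bets on another's information in \cite{CM}. Our wild users are related to the jamming players of \cite{DSW}. We use the hypercontractivity inequality of \cite{AG} in the spirit of common learning \cite{CEMS}. The new steps are wild users who imitate every possible continuation of the opponent, a quitting rule that the opponent cannot trigger, and a reporting scheme that works through one-bit signals.

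Section~\ref{sec:model} gives the system model, and Section~\ref{sec:form} the design problem. Section~\ref{sec:solve} states the main result and constructs the policy. Section~\ref{sec:app} applies it to spectrum sharing, and Section~\ref{sec:concl} concludes. The appendices contain the complete proofs.

\section{System Model}\label{sec:model}
There are two users. Throughout, $i$ is one of them and $j$ is the other. In each slot, user $i$ chooses an action $a_i$ from a finite set $A_i$ with $|A_i|\ge2$, and gets the payoff $u_i(a)$, where $a=(a_1,a_2)$. He then sees a private signal $y_i$ from a finite set $Y_i$. The signals have joint law $\rho(y_1,y_2|a)$, with marginals $\rho_i(y_i|a_i,a_j)$. We extend $u_i$ and $\rho$ linearly to mixed actions. User $i$'s \emph{observation} is $z_i=(a_i,y_i)\in Z_i=A_i\times Y_i$. Anything he learns about his payoff is included in $y_i$.

We impose the following conditions for $i=1,2$.
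\begin{itemize}
\item Condition 1 (full support): $\rho(y_1,y_2|a)>0$ for all $y_1,y_2,a$.
\item Condition 2 (identifiability): the vectors $\big(\rho_j(y_j|a_i,a_j)\big)_{(a_j,y_j)\in Z_j}$, $a_i\in A_i$, are linearly independent.
\item Condition 3 (nondegeneracy): (a) for each $(a_i,y_i)$, the probability $\rho_i(y_i|a_i,a_j)$ is not constant in $a_j$; (b) for each $a_i$, different actions $a_j$ give different laws $\rho_i(\cdot|a_i,a_j)$.
\end{itemize}
In Condition~2, the observer's action is a coordinate of the vector. Against any fixed action of the observer, many deviations may be undetectable.

\section{Formulation of The Policy Design Problem}\label{sec:form}
\subsection{The Repeated Game}
Before each slot, both users see a uniform random variable that is independent of everything else. A strategy of user $i$ maps these variables and his past observations to a mixed action. His long-term payoff is $(1-\delta)E\sum_{t\ge1}\delta^{t-1}u_i(a^t)$, where $\delta<1$ is the discount factor. By Condition~1, Bayes' rule determines his belief after every private history.

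\begin{definition}[Deviation-Proof Policy]
A strategy profile is deviation-proof if it is a sequential equilibrium, that is, if each user's strategy is optimal after each of his private histories. We write $\mathcal E(\delta)$ for the set of payoffs of such profiles.
\end{definition}

\subsection{The Policy Design Problem}
Every equilibrium payoff lies in the feasible and individually rational set
\[
\mathcal V^*=\Big\{v\in\mathrm{conv}\,u(A_1\times A_2):\ v_i\ge\min_{\alpha_j}\max_{a_i}u_i(a_i,\alpha_j),\ i=1,2\Big\},
\]
where $\alpha_j$ ranges over mixed actions. This bound applies even under perfect monitoring. Given an operating point $v$ in the interior of $\mathcal V^*$, the problem is to construct a deviation-proof policy with payoff $v$.

\section{Solving The Policy Design Problem}\label{sec:solve}
\subsection{Quantify The Set of Equilibrium Payoffs}
\begin{theorem}\label{thm:main}
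Assume Conditions 1--3. For any payoff functions and any compact subset $W$ of the interior of $\mathcal V^*$, there is $\underline\delta<1$ such that $W\subseteq\mathcal E(\delta)$ for all $\delta\ge\underline\delta$. Hence, if $\mathcal V^*$ has nonempty interior, then $\mathcal E(\delta)\to\mathcal V^*$ in the Hausdorff metric as $\delta\to1$.
\end{theorem}
\begin{IEEEproof}[Outline of the proof]
The users play long blocks. Each follows a fully mixed plan, scores the other so as to make him indifferent, and minmaxes him if the observations depart from the plan. A user whose observations fit no behavior of the opponent \emph{quits} the plan and plays a best response.

A short preamble creates a rare event in which both users are \emph{wild}. A wild user makes his opponent exactly indifferent. He is himself almost indifferent, because he is almost sure that the opponent is wild too. Wild users imitate enough behaviors that a user who sees evidence of a deviation blames a wild opponent. He is therefore almost indifferent about punishing.

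As a result, the loss from any prescribed action is tiny even relative to the probability that the opponent is wild. In rare \emph{audits}, a user reports his history through his actions, and a wild opponent refunds these losses. This makes the equilibrium exact. The details follow in Section~\ref{sec:policy} and the appendices.
\end{IEEEproof}

\begin{corollary}\label{cor:generic}
If \eqref{eq:count} holds, the conclusion of Theorem~\ref{thm:main} holds for an open set of laws $\rho$ of full measure. This includes $|Y_1|=|Y_2|=2$ whenever $|A_1|$ and $|A_2|$ differ by at most one.
\end{corollary}
\begin{IEEEproof}
The vectors in Condition~2 range freely over a product of $|A_j|$ simplices, whose linear span has dimension $1+|A_j|(|Y_j|-1)$. Also, \eqref{eq:count} implies $|Y_j|\ge2$. So each condition fails only on the zero set of a nonzero polynomial.
\end{IEEEproof}

\begin{remark}
Some identifiability is needed. Suppose that a mixture of other actions induces the same joint signal law as $a_i$ against every $a_j$, and always pays user $i$ more. Then $a_i$ is never played in equilibrium. We do not claim that Conditions~1--3 are the weakest possible.
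\end{remark}

\subsection{Construct The Deviation-Proof Policy}\label{sec:policy}
Fix $v$ in the interior of $\mathcal V^*$. User $j$ enters each block in a private state $\theta_j\in\{G,B\}$, which determines whether user $i$'s payoff is high or low. Let $\theta=(\theta_1,\theta_2)$, and let $\varsigma_j=1$ if $\theta_j=G$ and $\varsigma_j=-1$ if $\theta_j=B$. At the end of the block, user $j$ computes a \emph{transfer} $x_i$ from what he knows. No money changes hands: he implements $x_i$ by switching his state with probability proportional to $|x_i|$. We therefore need
\begin{equation}\label{eq:sign}
\varsigma_jx_i\le0 .
\end{equation}

A block has three \emph{segments}. The first two are \emph{key segments} of $2k-1$ slots each, where $k$ is a constant defined below. The third is the \emph{body}. It consists of a \emph{preamble} of $n_0$ slots and a \emph{main phase} of $L$ \emph{stages} with $n$ slots each. Let $T$ be the total length. We fix $L$, take $n$ large, and set
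\[
n_0=\lceil n^{1/4}\rceil,\qquad J=n^{1/3},\qquad K=n^{1/2}.
\]
The letters $c$ and $C$ denote positive constants independent of $n$, and $\poly$ denotes a factor at most $Cn^C$. In the key segments, both users mix uniformly. What they observe there does not affect their play in the body.

\subsubsection{Plans}
Choose $v_i^B<v_i<v_i^G$ such that $\prod_i[v_i^B,v_i^G]$ lies in the interior of $\mathcal V^*$. Then fix the following.
\begin{itemize}
\item A fully mixed action $\underline\alpha_j$ with $\max_{a_i}u_i(a_i,\underline\alpha_j)\le v_i^B$.
\item For each $\theta$, a cycle of $d$ fully mixed profiles whose average payoff $\bar u$ satisfies $\varsigma_j(\bar u_i-v_i^{\theta_j})>0$ for both $i$.
\item Fully mixed actions $\gamma_j^G,\gamma_j^B$ with $\rho_i(y_i|a_i,\gamma_j^G)\ne\rho_i(y_i|a_i,\gamma_j^B)$ for all $z_i$. A generic pair works by Condition~3(a).
\end{itemize}
\emph{Plan} $\theta$ plays $(\gamma_1^{\theta_1},\gamma_2^{\theta_2})$ in every slot of stage~1. In the later stages it runs through the cycle for $\theta$, using one profile per stage. Let $P^\theta$ and $E^\theta$ be the resulting product law and expectation on the main phase. Let $\mu_j^{\theta,l}$ be the law of $z_j$ in stage $l$.

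\subsubsection{The review rule}
User $j$ plays $\gamma_j^{\theta_j}$ in stage~1. After each stage, he looks for a plan $\hat\theta$ with $\hat\theta_j=\theta_j$ such that, in every completed stage $l$, the empirical law of his observations is within $\eta$ of $\mu_j^{\hat\theta,l}$. Distances between laws are in the $\ell_1$ norm. The constant $\eta$ is small enough that stage~1 leaves at most one such plan. If he finds one, he follows it in the next stage. Otherwise the review has \emph{failed}, and he plays $\underline\alpha_j$ from then on.

\subsubsection{Scores}
Suppose that user $j$'s current mixed action $\alpha_j$ has all probabilities at least $\epsilon$. By Condition~2, there are functions $e_a(z_j)$, $a\in A_i$, depending on $\alpha_j$, with $E[e_a|a_i]=\one\{a_i=a\}$ and $|e_a|\le C/\epsilon$. The \emph{score} of the slot is
\begin{equation}\label{eq:score}
f=\sum_{a\in A_i}\big(v_i^{\theta_j}-u_i(a,\alpha_j)\big)e_a(z_j),\qquad\text{so that}\quad E[u_i+f\,|\,a_i]=v_i^{\theta_j}\ \text{ for all }a_i .
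\end{equation}

\subsubsection{Quitting}
The \emph{type} of a main-phase history $h$ of user $i$ counts each observation in each stage. There are $\poly$ types. A \emph{list} $\alpha=(\alpha^1,\dots,\alpha^L)$ specifies a mixed action of $j$ for each stage. Let $l(s)$ be the stage of slot $s$, and define
\[
\ell_\alpha(h)=\prod_s\rho_i(y_i^s|a_i^s,\alpha^{l(s)}),\qquad
\ell^*(h)=\max_\alpha\ell_\alpha(h),\qquad
m(h)=\prod_s\nu^{l(s)}(z_i^s),
\]
where $\nu^l$ is the empirical law of $h$ in stage $l$. We write $\ell^\theta$ for $\ell_\alpha$ when $\alpha$ is $j$'s part of plan $\theta$. Let $r(h)$ be the product of the probabilities that $i$'s review rule, in state $\theta_i$, gives to his actions in $h$. The \emph{misfit} is
\[
M(h)=\frac{m(h)}{r(h)\,\ell^*(h)} .
\]
These quantities, and the review rule, depend on $h$ only through its type. A \emph{regular} user follows the review rule until the first time that $M>e^K$. At that time he \emph{quits}.

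When user $i$ quits, at least one value of $\theta_j$ satisfies
\begin{equation}\label{eq:discard}
\ell^\theta(h)\le e^{-J}\ell^*(h).
\end{equation}
To see this, note that $M\le C^t$ after $t$ slots, so $h$ contains at least $cK$ slots of stage~1. In each of them, the signal probability under $(\gamma_j^G+\gamma_j^B)/2$ is at least $1+c$ times the geometric mean of those under $\gamma_j^G$ and $\gamma_j^B$. So for one of the two plans, replacing $j$'s stage-1 action by this midpoint multiplies the likelihood by at least $e^{cK}\ge e^J$. For each type $\xi$ with $M(\xi)>e^K$, pick a value satisfying \eqref{eq:discard} and call the \emph{other} value $\theta_j(\xi)$.

After quitting with type $\xi$, user $i$ uses a continuation strategy $\tau_i(\theta_i,\xi)$, which we now define. We say that $j$ \emph{resumes from} a type $\zeta$ if he continues as a regular user who has type $\zeta$ and has not quit earlier. (He quits at once if $M(\zeta)>e^K$.) Consider a finite game with one agent for each triple $(i,\theta_i,\xi)$ with $M(\xi)>e^K$. The agent chooses $\tau_i(\theta_i,\xi)$ and faces the following \emph{auxiliary problem}, with $\theta=(\theta_i,\theta_j(\xi))$:
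\begin{itemize}
\item user $j$'s current type $\zeta$ is drawn from $P^\theta(\cdot|\xi)$, and $j$ resumes from $\zeta$;
\item the agent receives $i$'s remaining stage payoffs, plus the remaining scores up to the time when $j$ fails or quits.
\end{itemize}
Let the strategies $\tau$ form a Nash equilibrium of this game, written in behavior strategies.

\subsubsection{Wild users}
At the start of the preamble, each user privately becomes a \emph{candidate} with probability $T^{-3}$. In the preamble, candidates mix uniformly, and noncandidates use a fixed fully mixed action that is not uniform.

A candidate draws a \emph{test slot} uniformly from the body and keeps a \emph{record} of his observations. In the test slot, he mixes uniformly and records an independent uniform element of $Z_j$ in place of his true observation. He becomes \emph{wild} if the empirical law of his preamble record is within a small constant $\eta_0$ of $\mu_j^U$, the law of $z_j$ when both users mix uniformly. Every user who is not wild plays the main phase as a regular user, with no test.

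Let $\mathcal A_j$ consist of $j$'s parts of the four plans, together with one list attaining $\ell^*$ for each type of $i$. A wild user draws uniformly a \emph{script} $(s',s,\alpha,\alpha',\zeta)$, where $0\le s'\le s\le Ln$, $\alpha,\alpha'\in\mathcal A_j$, and $\zeta$ is a type of length $s$. There are $\poly$ scripts. He follows $\alpha$ through main-phase slot $s'$, follows $\alpha'$ through slot $s$, and then resumes from $\zeta$, using his record as input. In each slot other than the test slot, his mixed action puts weight $1-1/T$ on this prescription and weight $1/T$ on the uniform action.

This defines the block strategies $\sigma_j^G$ and $\sigma_j^B$. A slot is \emph{counted} unless $j$ is regular and has already failed or quit. The \emph{base transfer} is
\[
x_i^0=\sum_{t\text{ counted}}f^t-\varsigma_jC_0\big(n+T^2\,\one\{j\text{ is a candidate}\}\big).
\]
In the \emph{base game}, user $i$ maximizes $E[\sum_{t\le T}u_i(a^t)+x_i^0]$ against $\sigma_j^{\theta_j}$.

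\begin{definition}[Regret]
The regret of action $a$ after history $h$ is the highest conditional expected payoff after $h$, minus the highest one subject to playing $a$ next.
\end{definition}

Let $I_t$ be the sure event if $t$ is in a key segment, the event that $j$ is a candidate if $t$ is in the preamble, and the event that $j$ is wild if $t$ is in the main phase. It is determined before slot $t$.

\begin{proposition}\label{prop:regret}
There are $\eta,\eta_0,C_0$, independent of $L$, such that the following hold for all large $n$ and both values of $\theta_j$.
\begin{enumerate}
\item The base transfer satisfies \eqref{eq:sign}.
\item The value of the base game is $Tv_i^{\theta_j}-\varsigma_jC_0n+o(1)$.
\item If $\sigma_i^G$ or $\sigma_i^B$ reaches a history $h$ and then plays $a$ in slot $t$ with positive probability, the regret of $a$ after $h$ is at most $T^{-10}P(I_t|h)$.
\end{enumerate}
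\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:regret}.
\end{IEEEproof}

\subsubsection{Audits}
For each user $i$ and slot $t\le T$, the public device calls \emph{audit} $(i,t)$ with a small probability $\pi$. These $2T$ events are disjoint. The call is revealed just after slot $t$, or after the second key segment if that is later. The audit then replaces the rest of the block, and the base transfers are not paid. If no audit is called, $x_i=x_i^0$.

\emph{Reports.} Two observations of $i$ are \emph{equivalent} if their vectors $(\rho(y_i,y_j|a_i,a_j))_{z_j}$ are proportional. User $i$'s belief about $j$'s private variables depends only on the equivalence classes of his observations. There are at least two classes, by Condition~3(a). For $w:Z_j\to\mathbb R$, let $\bar w(z_i)=E[w(z_j)|z_i]$ when $j$ mixes uniformly.

Distinct classes give distinct laws of $z_j$, which a generic hyperplane separates. So we can fix a finite set $\mathcal W$ of functions $w$ such that no $\bar w(z_i)$ is zero, and any two classes receive opposite signs from some $\bar w$. In audit $(i,t)$, let $S$ be the set of slots before $t$ in the segment of $t$. The \emph{report} consists of the bits $b_{s,w}=\one\{\bar w(z_i^s)>0\}$ for $s\in S$ and $w\in\mathcal W$. It determines the classes of $i$'s observations in $S$.

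\emph{Labels.} With few signals, it may be impossible to enforce any single action profile during the report. We use the key segments to enforce a set of profiles instead. By Condition~3(b), we can choose $\psi_j:Y_j\to(0,1)$ such that
\[
p_i(a)=\sum_{y_j}\psi_j(y_j)\rho_j(y_j|a)
\]
is injective in $a_i$ for each $a_j$. Let $a_i^+(a_j)$ and $a_i^-(a_j)$ be its maximizer and minimizer. Applying $a_1^+$ and $a_2^+$ alternately leads to a cycle. So each user has actions $\bar a_i^1,\dots,\bar a_i^k$ such that every $\bar a_i^q$ equals $a_i^+(a_j)$ for some $a_j\in\{\bar a_j^1,\dots,\bar a_j^k\}$. We call this $a_j$ the \emph{partner} of $\bar a_i^q$.

Fix $w_j^0:Z_j\to\mathbb R$ such that $\bar w_j^0$ has minimum $0$ and maximum $1$. Each key segment has one \emph{switch slot} and $k-1$ \emph{label slots} for each user. Audit $(i,t)$ uses the second key segment if $t$ is in the first, and uses the first otherwise. User $i$'s \emph{label} is the least $q<k$ such that $\bar w_j^0(z_i)>0$ in his $q$th label slot. It is $k$ if there is no such $q$. User $j$'s label is defined symmetrically.

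\emph{Play in audit $(i,t)$.} The public device draws, uniformly and independently, a function $w^*\in\{w_j^0,1-w_j^0\}$, a number $q^*\in\{1,\dots,k\}$, and a mask bit for each bit of the report. User $i$ is \emph{active} if $\bar w^*(z_i)>0$ in the switch slot. The audit has $N$ slots for each bit. An active user $i$ adds the mask to the bit modulo two. In these $N$ slots, he plays $a_i^+(\bar a_j^{q^*})$ if the sum is $1$, and $a_i^-(\bar a_j^{q^*})$ if it is $0$. User $j$, and an inactive user $i$, play throughout the action $\bar a^q$ given by their own label $q$.

\emph{Label transfers.} In each slot of any audit, user $i$ is credited with
\begin{equation}\label{eq:label}
\sum_{q=1}^kD_q\,w_j^0(z_j^{(q)})\,\one\{j\text{ plays the partner of }\bar a_i^q\}\,\psi_j(y_j),
\end{equation}
and symmetrically for user $j$. Here $z_j^{(q)}$ is $j$'s observation in $i$'s $q$th label slot, the factor $w_j^0$ is omitted for $q=k$, and $D_1\gg\dots\gg D_k\gg1$. We add a constant to the total so that it satisfies \eqref{eq:sign}.

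\emph{Refunds.} Let the \emph{perturbed game} be $i$'s problem of choosing his play outside audits, when audits are played as prescribed. His payoff there is the discounted sum of stage payoffs in the block, plus the base or label transfers.

Because of the masks, the expected payoff from an audit depends only on the key segment that it uses. So the perturbed payoff is a sum of three terms, one for each segment. Moreover, $j$ plays the segments independently. Hence the regret in slot $t$ depends on $i$'s history $h$ only through the report $b$ of audit $(i,t)$. The same holds for $P(I_t|h)$. Let $R(b,a)$ be the perturbed regret divided by $P(I_t|h)$, if this ratio is at most $2T^{-10}$. In all other cases, including bit vectors that arise from no history, let $R(b,a)=0$. We extend $R$ multilinearly in $b$.

User $j$ privately \emph{marks} each audit slot with probability $\psi_j(y_j)$. For each bit, he tests whether the fraction of marks exceeds the midpoint of the two values of $p_i$ that an active user $i$ produces against $\bar a_j^{q^*}$. Let $\hat b_{s,w}$ be the affine function of the test outcome whose mean is $b_{s,w}$ when $i$ is active and $j$ has label $q^*$. Let $H_s$ be the sure event if $s$ is a key slot, and $I_s\cap\{s\text{ is $j$'s test slot}\}$ otherwise. Let $\chi(a)$ be the mean of $\sum_{w\in\mathcal W}\max\{\bar w(z_i),0\}$ when $i$ plays $a$ and $j$ mixes uniformly. Define
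\begin{equation}\label{eq:Xi}
\Xi=\one_{I_t}\sum_aR(\hat b,a)e_a(z_j^t)
+T^{-2}\sum_{s\in S}\one_{H_s}\Big[\sum_{w\in\mathcal W}\hat b_{s,w}w(z_j^s)-\sum_a\chi(a)e_a(z_j^s)\Big].
\end{equation}
The first term refunds the regret. The second makes truthful reporting strictly optimal. In addition to his label transfers, user $i$ receives in audit $(i,t)$
\begin{equation}\label{eq:scaled}
\pi^{-1}\Big(2k\,w^*(z_j^{\rm switch})\,\one\{j\text{ has label }q^*\}\,\Xi-\varsigma_j/T\Big).
\end{equation}

\begin{theorem}\label{thm:block}
Choose $n$, then $N$, then $D_k,\dots,D_1$ large enough. For all small $\pi$ and all $\delta$ close enough to $1$, the transfers satisfy \eqref{eq:sign}. Moreover, for each $\theta_j$, both $\sigma_i^G$ and $\sigma_i^B$, with the prescribed play in audits, maximize the block payoff $E[\sum_t\delta^{t-1}u_i(a^t)+x_i]$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:block}, which also derives Theorem~\ref{thm:main}.
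\end{IEEEproof}

\section{Application to Dynamic Spectrum Sharing}\label{sec:app}
Let the actions be power levels. As in \cite{XvdS}, a server measures $g_{10}a_1+g_{20}a_2+\varepsilon$, where $g_{10},g_{20}>0$ and $\varepsilon$ is Gaussian with positive variance. It broadcasts a bit that indicates whether the measurement exceeds a limit. Suppose that the SUs receive the bit through independent binary symmetric channels with error probabilities in $(0,1/2)$.

\begin{proposition}\label{prop:app}
If the numbers of power levels differ by at most one, then Conditions~1--3 hold. Hence Theorem~\ref{thm:main} applies for all gains, noise levels and payoff functions.
\end{proposition}
\begin{IEEEproof}
The independent errors give Condition~1. The probability of receiving the distress signal strictly increases with each power, which gives Condition~3.

Let $(c_a)_{a\in A_i}$ be the coefficients of a linear relation among the vectors in Condition~2. Summing over $y_j$ gives $\sum_ac_a=0$. Let $\Phi$ be the standard normal distribution function. Then, for some distinct numbers $\lambda_a$, the function $F(x)=\sum_ac_a\Phi(\lambda_a+x)$ vanishes at $|A_j|$ distinct points and at $\pm\infty$. By Rolle's theorem, $F'$ has at least $|A_j|+1\ge|A_i|$ zeros. But
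\[
F'(x)=\Phi'(x)\sum_ac_ae^{-\lambda_a^2/2}e^{-\lambda_ax},
\]
and a nonzero sum of $|A_i|$ distinct real exponentials has at most $|A_i|-1$ zeros. So all $c_a$ vanish.
\end{IEEEproof}

\begin{remark}
The policy randomizes, so it does not meet an interference temperature constraint in every slot. Suppose, however, that $v$ is also interior to the convex hull of the payoffs of the profiles that meet the constraint. Then the cycles can be concentrated as closely as desired on these profiles. A block follows its plan with probability $1-o(1)$. So the expected fraction of violating slots can be made arbitrarily small.
\end{remark}

\section{Conclusion}\label{sec:concl}
For two patient users, the folk theorem under private monitoring does not require rich signals. One noisy private bit per slot generically suffices when the action sets have nearly equal sizes. The theorem does not cover exactly public signals, which violate Condition~1, and it gives no practical bound on the patience required. Removing public randomization and finding the weakest identifiability condition remain open.

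\appendices
\section{Proof of Proposition~\ref{prop:regret}}\label{app:regret}
Histories in this appendix are main-phase histories unless stated otherwise. We write $h^s$ for the first $s$ slots of $h$, and $h^{s',s}$ for slots $s'+1,\dots,s$. Relative entropy is denoted by $D(\cdot\|\cdot)$.

\subsection{The Preamble}
\begin{lemma}\label{lem:pre}
Let $\eta_0$ be small and $n$ large.
\begin{enumerate}
\item After any part of the preamble, user $i$ assigns probability at least $e^{-Cn_0}$ to $j$ being a candidate. At its end, the same bound holds for $j$ being wild.
\item After any preamble history with which $i$ can be wild, he assigns probability at most $e^{-cn_0}$ to $j$ being regular.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By full support, the event that $j$ is a candidate and has any given record has conditional probability at least $T^{-3}c^{n_0}$. This proves 1).

For 2), the empirical law $\nu$ of $i$'s true observations is within $\eta_0+2/n_0$ of $\mu_i^U$. The log-likelihood ratio of a candidate against a noncandidate is $n_0$ times a linear function of $\nu$. At $\mu_i^U$ this function is a relative entropy, which is positive by Condition~2. So for small $\eta_0$, user $j$ is a noncandidate with conditional probability at most $T^3e^{-cn_0}$.

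Given that $j$ is a candidate, his true observations are conditionally independent. They are drawn from a positive kernel $Q(z_j|z_i)$ with $\mu_i^UQ=\mu_j^U$. Positivity gives $\|\nu Q-\mu_j^U\|_1\le(1-c)\|\nu-\mu_i^U\|_1$. His record differs from his true observations in at most one slot. By Hoeffding's inequality, he is wild except with probability $Ce^{-cn_0}$.
\end{IEEEproof}

\subsection{Quitting Cannot Be Forced or Foreseen}
\begin{lemma}\label{lem:force}
Suppose that $j$ follows the review rule. For any behavior of $i$, even one that depends on $j$'s past observations, the probability that $j$'s misfit ever exceeds $e^K$ is at most $\poly\cdot e^{-K}$.
\end{lemma}
\begin{IEEEproof}
Let $q^l(\cdot|a)$ be the law of $z_j$ in stage $l$ when $i$ plays $a$ and $j$ follows the review rule. It is determined before stage $l$ begins. At a given time, let $t_{l,a}$ be the number of elapsed slots of stage $l$ in which $i$ played $a$, and let $\nu^{l,a}$ be the empirical law of $z_j$ in these slots. Bound $\ell^*$ from below by using the list of $i$'s empirical action frequencies. Joint convexity of relative entropy gives
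\[
\log M\le\sum_{l,a}t_{l,a}D\big(\nu^{l,a}\,\|\,q^l(\cdot|a)\big)
=\log\prod_s\frac{\nu^{l(s),a_i^s}(z_j^s)}{q^{l(s)}(z_j^s|a_i^s)} .
\]
For each fixed family $(\nu^{l,a})$, the product is a nonnegative martingale with mean one. It ever exceeds $e^K$ with probability at most $e^{-K}$. Only $\poly$ families can occur, so a union bound completes the proof.
\end{IEEEproof}

The next inequality is that of \cite{AG}. We recall a proof.
\begin{lemma}\label{lem:hyper}
There is $\beta\in(1,2)$, independent of $n$, such that under each $P^\theta$, every function $g\ge0$ of $j$'s history satisfies $\|E^\theta[g|h]\|_2\le\|g\|_\beta$, where $h$ is $i$'s history of the same length.
\end{lemma}
\begin{IEEEproof}
The inequality passes to products by Minkowski's integral inequality, so consider one slot. Normalize $Eg=1$, so that $g\le C$. Full support gives $\|E[g|z_i]\|_2^2\le1+(1-c)\mathrm{Var}\,g$. Let $\mathrm{Ent}\,F=E[F\log(F/EF)]$, which is at most $\mathrm{Var}(F)/EF$. For $\beta\in[1,2]$,
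\[
\frac{d}{d\beta}\|g\|_\beta^2=\frac{2}{\beta^2}\|g\|_\beta^{2-\beta}\,\mathrm{Ent}(g^\beta)\le C\,\mathrm{Var}\,g .
\]
So $\|g\|_\beta^2\ge1+(1-C(2-\beta))\mathrm{Var}\,g$. Take $\beta$ close to $2$.
\end{IEEEproof}

Fix $\theta$. A type $\zeta$ of $j$ is \emph{off plan} if $M(\zeta)>e^K$, or if its empirical law in some completed stage $l$ is farther than $\eta$ from $\mu_j^{\theta,l}$. Until he is first off plan, a regular user $j$ plays plan $\theta$ and counts every slot.

Let $g_1(\zeta)$ be the probability under $P^\theta$, given the current type $\zeta$, that $j$ is off plan now or later. Let $g_2(\zeta)$ be the largest probability, over $i$'s continuation strategies, that $j$ quits now or later when he resumes from $\zeta$. Put $g=\max\{g_1,g_2\}$. Then $g=1$ on types that are off plan.

\begin{lemma}\label{lem:key}
If $i$'s history $h$ has $M(h)\le e^K$ in state $\theta_i$, then for both values of $\theta_j$,
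\begin{equation}\label{eq:key}
\ell^\theta(h)\,E^\theta[g|h]\le e^{-J}\ell^*(h).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We first show that $E^\theta g\le\poly\cdot e^{-K}$ at every time. The plan and the review rule agree as long as the completed stages are within $\eta$ of the plan. Under $P^\theta$, some stage violates this with probability at most $Ce^{-cn}$. Lemma~\ref{lem:force} then bounds $E^\theta g_1$. It also bounds $E^\theta g_2$: let $i$ follow the plan up to the given time, learn $\zeta$, and then maximize the probability that $j$ quits.

If $\ell^\theta(h)\le e^{-J}\ell^*(h)$, then \eqref{eq:key} holds because $g\le1$. Otherwise,
\[
\log\frac{m(h)}{r(h)\ell^\theta(h)}\le K+J=o(n).
\]
The left side equals $\sum_lt_lD(\nu^l\|q^l)$. Here $t_l$ is the number of elapsed slots of stage $l$, and $q^l$ is the law of $z_i$ when $i$ follows the review rule and $j$ follows plan $\theta$. We have $q^1=\mu_i^{\theta,1}$. By Pinsker's inequality and induction on $l$, every completed stage is within $\eta$ of $\mu_i^{\theta,l}$, and the review rule agrees with plan $\theta$ along $h$.

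Thus $P^\theta(h)=r(h)\ell^\theta(h)\ge e^{-K-J}m(h)$. A type class has probability at least $1/\poly$ under its own empirical laws \cite{CK}. So the type $\xi$ of $h$ has $P^\theta(\xi)\ge e^{-K-J}/\poly$. By symmetry within stages, $E^\theta[g|h]$ depends only on $\xi$. Lemma~\ref{lem:hyper} now gives
\[
E^\theta[g|h]\le P^\theta(\xi)^{-1/2}(E^\theta g)^{1/\beta}\le\poly\cdot e^{(K+J)/2-K/\beta}\le e^{-J}
\]
for large $n$, since $\beta<2$ and $J=o(K)$. Finally, $\ell^\theta\le\ell^*$.
\end{IEEEproof}

\subsection{Imitation by Wild Users}
Fix a history $h$ of $i$ of length $t$. Given a behavior of $j$, the \emph{weight} of an event is the probability that the event occurs and $i$ gets the signals in $h$, when $i$ takes the actions in $h$. Posterior probabilities are proportional to weights. Let $\Omega$ be the total weight against a wild user $j$, given $i$'s preamble history. For a type $\zeta$ of length $s\le t$, let $\lambda_\zeta$ be the total weight of $h^{s,t}$ when $j$ resumes from $\zeta$.

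\begin{lemma}\label{lem:imitate}
For $s'\le s\le t$, any plan $\theta$, and any type $\zeta$ of length $s$,
\[
\ell^*(h^{s'})\,\ell^\theta(h^{s',s})\,\lambda_\zeta\le\poly\cdot\Omega .
\]
\end{lemma}
\begin{IEEEproof}
The left side is the weight against one script, played without uniform mixing and without a test. This script is drawn with probability at least $1/\poly$. Now compare the two weights record by record, for any fixed test slot. Uniform mixing multiplies each factor by at least $1-1/T$. The test replaces at most one factor by a number that is at least $c$. The total loss is a constant factor.
\end{IEEEproof}

Call a quantity \emph{negligible} if it is at most $\poly\cdot e^{-J}\Omega$. Suppose that $M(h^{s'})\le e^K$. By \eqref{eq:key}, the plan paths on which $j$ is off plan at time $s'$ have weight at most $e^{-J}\ell^*(h^{s'})$ at that time. Summing Lemma~\ref{lem:imitate} over types shows that both of the following have negligible weight at $h$:
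\begin{itemize}
\item[(N1)] a regular user $j$ is first off plan at time $s'$;
\item[(N2)] user $j$ follows plan $\theta$ through a time $s\ge s'$, is off plan at time $s'$, and resumes from his type at time $s$.
\end{itemize}

\subsection{Bounds on The Regret}
In the key segments, all regrets are zero by \eqref{eq:score}. Consider the main phase. Against a wild user $j$, every continuation gives expected payoff $v_i^{\theta_j}$ per remaining slot, again by \eqref{eq:score}. So only a regular user $j$ contributes to the regret. Against him, the total future payoff is at most $CT$ in absolute value.

Let $\Delta$ be the regret against a regular user $j$, multiplied by the total weight against him. Let $\omega$ be $i$'s belief, at the end of the preamble, that $j$ is wild. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\text{regret}=\frac{1-\omega}{\omega}\cdot\frac{\Delta}{\Omega}\cdot P(j\text{ is wild}\mid i\text{'s whole history}).
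\end{equation}

\subsubsection{User $i$ is wild}
Lemma~\ref{lem:imitate} with $s'=s=0$ gives $\Delta\le\poly\cdot\Omega$. Lemma~\ref{lem:pre} gives $(1-\omega)/\omega\le2e^{-cn_0}$. So \eqref{eq:bayes} gives the required bound.

In the next two cases, we show that $\Delta$ is negligible. This suffices because $1/\omega\le e^{Cn_0}$ and $n_0=o(J)$. We take $\theta$ to be the true pair of states.

\subsubsection{User $i$ is regular and has not quit}
By (N1), the event that $j$ has been off plan at some time up to $t$ has negligible weight. Outside this event, $j$'s current type is $\zeta$ with weight at most $\ell^\theta(h)P^\theta(\zeta|h)$. Put $V_t=(Ln-t)v_i^{\theta_j}$.

Until $j$ quits, each slot gives $i$ at most $v_i^{\theta_j}$ in conditional expectation. This follows from \eqref{eq:score} in counted slots, and from the choice of $\underline\alpha_j$ after a failure. So given $\zeta$, every continuation yields at most $V_t+CTg(\zeta)$.

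Conversely, suppose that $i$ plays any action now and follows plan $\theta$ afterwards. Since the plan is fully mixed, $j$ goes off plan with probability at most $Cg(\zeta)$. So this continuation yields at least $V_t-CTg(\zeta)$.

Hence, for every action, $\Delta$ is at most $CT\ell^\theta(h)E^\theta[g|h]$ plus a negligible term. It is negligible by \eqref{eq:key} and Lemma~\ref{lem:imitate} with $s'=s=t$.

\subsubsection{User $i$ quit at time $s\le t$ with type $\xi$}
By (N1), the event that $j$ was off plan before time $s$ has negligible weight. On the remaining paths, $j$ follows plan $\theta$ through time $s$ and then resumes from his type.

If $\theta_j\ne\theta_j(\xi)$, these paths also have negligible weight, by \eqref{eq:discard} and Lemma~\ref{lem:imitate}. So $\Delta$ is negligible.

If $\theta_j=\theta_j(\xi)$, compare with the auxiliary problem, with its weights multiplied by $\ell^\theta(h^s)$. It consists of the same remaining paths, with the same future payoffs, together with paths of the form (N2) with $s'<s$. So the two problems differ by negligible weight at $h$. Since $\tau_i(\theta_i,\xi)$ is optimal in the auxiliary problem, each action that it uses with positive probability has zero regret there. So $\Delta$ is negligible.

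\subsubsection{The preamble}
The argument of the second case applies to the empty main-phase history, whatever the preamble was. It shows that the optimal payoff from the main phase is always within $\poly\cdot e^{-J}$ of $Ln\,v_i^{\theta_j}$. Each earlier slot yields $v_i^{\theta_j}$ whatever $i$ does. So the regrets in the preamble are at most $\poly\cdot e^{-J}$, while $P(I_t|h)\ge e^{-Cn_0}$ by Lemma~\ref{lem:pre}. This completes part 3) of the proposition. It also proves part 2), because the term $C_0T^2$ in $x_i^0$ occurs with probability $T^{-3}$.

\subsection{The Sign of The Base Transfer}
For a wild user $j$, each score is at most $CT$ in absolute value, so the sum is at most $CT^2$.

For a regular user $j$, the counted slots of the main phase form some complete stages that pass the review for one plan $\hat\theta$, followed by at most $n$ further slots. Suppose that plan $\hat\theta$ plays the profile $\alpha$ in one of these complete stages. Then the total score of the stage is within $C\eta n$ of $n(v_i^{\theta_j}-u_i(\alpha))$. For small $\eta$, each full cycle therefore contributes a nonpositive amount to $\varsigma_j\sum f^t$. At most $(d+3)n$ counted slots of the block lie outside full cycles.

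None of these constants depends on $L$. So a large $C_0$ gives \eqref{eq:sign}.\hfill$\blacksquare$

\section{Proofs of Theorems~\ref{thm:block} and~\ref{thm:main}}\label{app:block}
Fix $n$ large. As $N\to\infty$, the decoding errors vanish. So we can fix $N$ such that each $\hat b_{s,w}$ lies in $[-\epsilon,1+\epsilon]$, where $(1+2\epsilon)^{T|\mathcal W|}\le2$. On this box, $R$ and its partial derivatives are at most $CT^{-10}$ in absolute value.

On $I_t$ we have $|e_a(z_j^t)|\le CT$, and on $H_s$ we have $|e_a(z_j^s)|\le C$. At most $2k$ of the events $H_s$, $s\in S$, occur together. Thus $|\Xi|\le CT^{-2}$, and \eqref{eq:scaled} satisfies \eqref{eq:sign}.

\subsection{Incentives of a User Who Is Not Reporting}
Consider a user $i$ who is either the receiver in an audit or an inactive sender. In the second case, the variable part of \eqref{eq:scaled} has conditional mean zero whatever he does. Indeed, $w^*(z_j^{\rm switch})$ has conditional mean zero and is conditionally independent of the other factors.

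The opponent's actions do not depend on what happens during the audit. So $i$ can optimize slot by slot. Let $q$ be his label. The observations $z_j^{(q')}$ in \eqref{eq:label} do not affect $j$'s actions, because the key segment in use is never the one being reported. Hence the terms with $q'<q$ have conditional mean zero. Term $q$ has conditional mean
\[
D_q\,\bar w_j^0(z_i^{(q)})\;P(j\text{ plays the partner }a_j\text{ of }\bar a_i^q\mid i\text{'s history})\;p_i(a_i,a_j),
\]
with the factor $\bar w_j^0$ omitted if $q=k$.

The probability here is positive. Every label of $j$ is possible, he is inactive with positive probability if he is the sender, and the signals have full support. There are finitely many histories, so it has a positive lower bound that does not depend on $\pi$, $\delta$ or the numbers $D_q$. Term $q$ is uniquely maximized by $\bar a_i^q$. Choose $D_k,\dots,D_1$ in turn, so that each term outweighs the stage payoff and all later terms. Then the prescribed action is optimal.

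\subsection{Incentives of an Active Sender}
Let $h$ be $i$'s history when audit $(i,t)$ is called. We first show that
\begin{equation}\label{eq:test}
P(H_s|h)\ge cT^{-2}P(I_t|h)\qquad\text{for all }s\in S .
\end{equation}
This is trivial in a key segment. In the body, fix a script and a record of $j$ through slot $t$ for which $I_t$ holds. Given the test slot, the probability of this record and of $i$'s signals is a product over slots. Each factor lies in $[c/T,1]$. A test replaces at most one factor by a number in $[c,1]$. So the products for any two test slots differ by a factor of at most $CT$. There are at most $T$ test slots, and they are equally likely a priori. Since $I_t\subseteq I_s$, this proves \eqref{eq:test}.

Let $\Psi(\hat b)$ be the conditional mean of $\Xi$ given $h$, for a fixed vector $\hat b$. It is multilinear. On $H_s$, user $j$ mixes uniformly in slot $s$, and his true observation there affects none of his later actions. Hence $E[w(z_j^s)|h,H_s]=\bar w(z_i^s)$, and
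\[
\frac{\partial\Psi}{\partial\hat b_{s,w}}=T^{-2}P(H_s|h)\,\bar w(z_i^s)+O(T^{-9})\,P(I_t|h).
\]
By \eqref{eq:test}, for large $n$ this derivative has the sign of $\bar w(z_i^s)$ on the whole box. Its absolute value is at least $cT^{-4}P(I_t|h)$.

During the audit, $j$'s actions depend only on his label. So the variable part of \eqref{eq:scaled} has conditional mean
\[
\pi^{-1}\,2k\,\bar w^*(z_i^{\rm switch})\,E\big[\one\{j\text{ has label }q^*\}\Psi(\hat b)\,\big|\,i\text{'s current history}\big].
\]
Consider a deviation in a single audit slot, after any history. It affects only the stage payoff, the label transfer and the mark of that slot. With conditional probability bounded away from zero, $j$ has label $q^*$ and this mark decides the current bit. Here we use $0<\psi_j<1$. The prescribed action is the unique one that makes the preferred value of the mark most likely.

So the deviation loses at least $c'/\pi$ and gains at most $C'$, where $c',C'>0$ do not depend on $\pi$ or $\delta$. For small $\pi$, the one-shot deviation principle shows that the prescribed play is optimal. This holds for both values of $\theta_j$.

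\subsection{Incentives Outside Audits}
We may now assume that $i$ plays as prescribed in audits. Given the histories before the audit, and given that $i$ is active and $j$ has label $q^*$, the estimators $\hat b_{s,w}$ are independent and unbiased. By multilinearity, we may replace $\hat b$ by $b$ in expectations. The two possible functions $\bar w^*$ sum to one, and so do the probabilities of $j$'s $k$ labels. So averaging over $w^*$ and $q^*$ removes the multiplier of $\Xi$ in \eqref{eq:scaled}. The factor $\pi^{-1}$ cancels the probability of the audit.

By the definition of $\chi$, each bracket in \eqref{eq:Xi} has mean zero given $H_s$ and everything up to $i$'s action in slot $s$. Now let $h^{t-1}$ be $i$'s block history before slot $t$. Given $h^{t-1}$ and $a_i^t$, the first term of \eqref{eq:Xi} has mean $P(I_t|h^{t-1})R(b,a_i^t)$.

In a finite decision problem, the payoff of any strategy equals the value minus the expected sum of its regrets. Let $V'$ be the value of the perturbed game. Then the block payoff of any strategy of $i$ is
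\begin{equation}\label{eq:final}
V'-\varsigma_j-\sum_{t\le T}E\big[\text{perturbed regret}(h^{t-1},a_i^t)-P(I_t|h^{t-1})R(b,a_i^t)\big].
\end{equation}
Each bracket is nonnegative by the definition of $R$.

As $\pi\to0$ and $\delta\to1$, the perturbed payoff converges uniformly to the base payoff, and hence so do the regrets. The finitely many probabilities $P(I_t|h)$ are positive and do not depend on $\pi$ or $\delta$. By Proposition~\ref{prop:regret}, every action used by $\sigma_i^G$ or $\sigma_i^B$ then has perturbed regret at most $2T^{-10}P(I_t|h)$, so its bracket vanishes. Both strategies therefore attain the maximum $V'-\varsigma_j$ of \eqref{eq:final}. This proves Theorem~\ref{thm:block}.

\subsection{From Blocks to The Repeated Game}
The length $\tilde T$ of a block is bounded, and its law does not depend on the actions. Define
\[
U_i^{\theta_j}=\frac{(1-\delta)(V'-\varsigma_j)}{1-E\delta^{\tilde T}} .
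\]
Let $\delta\to1$, then $\pi\to0$, then $n\to\infty$. By Proposition~\ref{prop:regret}, $U_i^{\theta_j}$ converges to $v_i^{\theta_j}-\varsigma_jC_0/L$. Choose $L$ such that $C_0/L$ is smaller than all the numbers $v_i^G-v_i$ and $v_i-v_i^B$. Then fix $n$ large and $\pi$ small. For all $\delta$ near $1$, the box $\prod_i[U_i^B,U_i^G]$ contains a fixed neighborhood of $v$.

At the end of a block, user $j$ switches his state with probability
\[
\frac{(1-\delta)\,\delta^{-\tilde T}\,|x_i|}{U_i^G-U_i^B}.
\]
This is at most one for $\delta$ near $1$, because the transfers are bounded uniformly in $\delta$. By \eqref{eq:sign}, the expected value of $U_i$ in $j$'s next state is $U_i^{\theta_j}+(1-\delta)\delta^{-\tilde T}x_i$. With these continuation values, $i$'s payoff from the start of a block is
\[
(1-\delta)\,E\Big[\sum_t\delta^{t-1}u_i(a^t)+x_i\Big]+E[\delta^{\tilde T}]\,U_i^{\theta_j}\le U_i^{\theta_j}.
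\]
By Theorem~\ref{thm:block}, equality holds for both $\sigma_i^G$ and $\sigma_i^B$. Iterating over blocks shows that, for either initial state of $j$, no strategy gives $i$ more than $U_i^{\theta_j}$, and that his prescribed strategy gives exactly this amount. So the profile is a Nash equilibrium. Drawing the initial states independently gives any payoff in the box.

Finally, replace each user's play after his own deviations by a best response. By Condition~1, the opponent cannot cause these histories and never believes that they have occurred. So the modified profile is a sequential equilibrium with the same payoff, as in \cite{Sekiguchi,KM}. A finite cover of $W$ by the neighborhoods obtained above completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\end{document}
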